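# Orbit closures of real root representations and Schubert problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A positive real root of a quiver is the dimension vector of a unique indecomposable representation. We show that the closure of its orbit need not be normal or Cohen–Macaulay, even when the quiver is a star. For an explicit two-parameter family of real roots, we determine exactly when these properties hold. Within the same family, every projective variety is a fibre of a natural birational model of the orbit closure. Consequently the number of branches is unbounded, the normalization can fail to be Cohen–Macaulay, and the local intersection cohomology can contain the first cohomology of any smooth projective curve.

## 1. Introduction

### 1.1. Overview

This article answers, in the negative, the question of whether orbit closures of real root representations share the good singularities known from Dynkin quivers. We work over $\mathbb C$ throughout.

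#### 1.1.1. Singularities of orbit closures

For quivers of type $A$ and $D$, all orbit closures are normal and Cohen–Macaulay, with rational singularities. This is due to Abeasis, Del Fra and Kraft [ADK] for the equioriented quiver of type $A$, and to Bobiński and Zwara [BZ1, BZ2] in general. For Euclidean quivers, Bobiński [Bo] proved normality for the maximal orbits.

Outside finite type, some hypothesis on the representation is needed. Zwara [Z1] found an orbit closure for the Kronecker quiver that is neither unibranch nor Cohen–Macaulay, and Chindris [Ch] transported it to all acyclic quivers of infinite type. The representations in these examples are decomposable. See [Z2] for a survey.

#### 1.1.2. Real roots

The closest analogues, for a general quiver, of the indecomposable representations of a Dynkin quiver are the *real root representations*. By Kac's theorem [Ka], each is the only indecomposable representation of its dimension vector. Its orbit closure is therefore attached to the root itself.

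If the representation is exceptional, this closure is the whole representation space. Otherwise it is a proper subvariety. To our knowledge, it was not known whether it must be normal or Cohen–Macaulay.

#### 1.1.3. The main result

For $a,b\ge2$, let $Q_{a,b}$ be the star with $a$ arrows leaving the centre and $b$ arrows entering it. Put $n=a+b-1$. Consider the dimension vector equal to $n$ at the centre and to $n-1$ at every leaf. It is a real root, and we write $X_{a,b}$ for the orbit closure of its indecomposable representation.

**Theorem (5.1).**

1. *If $\min(a,b)=2$, then $X_{a,b}$ is normal and Cohen–Macaulay.*
2. *If $\min(a,b)\ge3$, then $X_{a,b}$ is neither unibranch nor Cohen–Macaulay.*
3. *If $a\ge3$ and $b\ge5$, then the normalization of $X_{a,b}$ is not Cohen–Macaulay either.*
4. *There is a projective birational morphism $Z_{a,b}\to X_{a,b}$, where $Z_{a,b}$ has rational singularities, with the following property. Every nonempty reduced projective scheme is one of its reduced fibres, for all $a\ge3$ and all sufficiently large $b$.*

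The first non-normal member of the family has dimension vector $(5;4,4,4,4,4,4)$.

#### 1.1.4. Schubert problems

The fibres of $Z_{a,b}\to X_{a,b}$ are intersections of Schubert varieties. The subspaces defining them are the kernels and images of the arrows, and these can be prescribed freely. Part (2) then comes from the two lines meeting four given lines in $\mathbb P^3$.

Our model is a variant of the collapsings of Kempf [Ke] and Reineke [R1]. Detecting non-normality through a disconnected fibre is in the spirit of [Z1]. The representations themselves are obtained from Ringel's two-sided universal extensions [Ri] by reflecting at the leaves.

For part (4) we use quadratic equations for a Veronese image [Mu], as Reineke does in realizing every projective variety as a quiver Grassmannian [R2]. The additional constraint here is that the number of available Schubert conditions is tied to the dimension vector, because the root must remain real.

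### 1.2. Further directions

We do not classify the real roots of an arbitrary quiver whose orbit closures are normal. Remark 3.2 shows that such a classification cannot be invariant under reflection functors.

Part (4) is a universality statement for fibres. We do not claim Murphy's law in the sense of Vakil [V], which concerns singularities up to smooth equivalence.

## 2. Set-up

### 2.1. Quiver representations

#### 2.1.1.

Let $Q$ be a quiver without loops and $d$ a dimension vector. The group $G_d=\prod_i\mathrm{GL}(d_i)$ acts on the space $\mathrm{Rep}(d)$ of representations. The Tits form is
$$q(d)=\sum_i d_i^2-\sum_{i\to j}d_id_j=\dim G_d-\dim\mathrm{Rep}(d).$$
The stabilizer of a representation $M$ is open in $\mathrm{End}(M)$. Hence
$$\operatorname{codim}\,(G_d\cdot M)=\dim\mathrm{End}(M)-q(d).\tag{1}$$

#### 2.1.2.

The real roots are the Weyl group translates of the simple roots. They satisfy $q(d)=1$. For a positive real root $d$, the indecomposable representations of dimension $d$ form a single orbit [Ka].

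### 2.2. Birational models

#### 2.2.1.

A variety $Z$ has *rational singularities* if $R\rho_*\mathcal O_{\widetilde Z}=\mathcal O_Z$ for a resolution $\rho:\widetilde Z\to Z$. Such a variety is normal.

Let $r\le s$. The $r\times s$ matrices of rank less than $r$ form an irreducible variety of codimension $s-r+1$ with rational singularities [W, §6.1].

#### 2.2.2.

Let $\pi:Z\to X$ be a projective birational morphism of irreducible varieties, and suppose that $Z$ has rational singularities. Then $\pi$ factors through a morphism $\pi':Z\to X^\nu$ to the normalization. By Zariski's main theorem, $\pi'_*\mathcal O_Z=\mathcal O_{X^\nu}$ and the fibres of $\pi'$ are connected.

The points of $X^\nu$ over $x\in X$ are called the *branches* of $X$ at $x$. They correspond to the connected components of $\pi^{-1}(x)$.

The next lemma combines two standard arguments; compare [Ko].

**Lemma 2.1.** *Let $z\in X^\nu$, and suppose that the reduced fibre $Y$ of $\pi'$ over $z$ is smooth.*

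1. *If $H^i(Y,\mathcal O_Y)\ne0$ for some $i>0$, then $(R^i\pi'_*\mathcal O_Z)_z\ne0$. In particular, $X^\nu$ does not have rational singularities at $z$.*
2. *Suppose that the locus in $X$ of positive-dimensional fibres of $\pi$ has codimension at least $3$. If $H^1(Y,\mathcal O_Y)\neq0$, then $X^\nu$ is not Cohen–Macaulay at $z$.*

*Proof.* In the analytic topology, consider the composition
$$H^i(Y,\mathbb C)=(R^i\pi'_*\mathbb C)_z\longrightarrow(R^i\pi'_*\mathcal O_Z^{\mathrm{an}})_z\longrightarrow H^i(Y,\mathcal O_Y).$$
It is surjective by Hodge theory. The middle term is therefore nonzero, and relative GAGA gives the first assertion. Composing $\pi'$ with a resolution of $Z$ does not change the derived direct image of the structure sheaf. This proves (1).

For (2), put $\mathcal F=R^1\pi'_*\mathcal O_Z$. By (1), its support contains $z$. Localize at the generic point of a component of the support through $z$. We obtain a local ring $(A,\mathfrak m)$ of dimension $c\ge3$, over which $\mathcal F$ is nonzero and of finite length.

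Let $\mathcal C$ be the localization of $R\pi'_*\mathcal O_Z$. Grauert–Riemenschneider vanishing [GR], Grothendieck duality and local duality give $H^j_{\mathfrak m}(\mathcal C)=0$ for $j<c$. The triangle $A\to\mathcal C\to\tau_{\ge1}\mathcal C$ then yields an injection
$$0\ne H^0_{\mathfrak m}(\mathcal F)=H^1_{\mathfrak m}(\tau_{\ge1}\mathcal C)\hookrightarrow H^2_{\mathfrak m}(A).$$
Thus $\operatorname{depth}A\le2<\dim A$. Since $A$ is a localization of $\mathcal O_{X^\nu,z}$, the latter ring is not Cohen–Macaulay. ∎

## 3. A family of real root representations

### 3.1. The basic construction

#### 3.1.1.

Fix $a,b\ge2$ and put $n=a+b-1$. Let $V$ have dimension $n$, and let $U_1,\dots,U_a,T_1,\dots,T_b$ have dimension $n-1$. Our representation space is
$$R=\bigoplus_{k=1}^a\mathrm{Hom}(V,U_k)\oplus\bigoplus_{l=1}^b\mathrm{Hom}(T_l,V).$$

The dimension vector is a real root. Indeed, there are $n+1$ leaves, and reflecting at all of them gives $(n;1,\dots,1)$. Reflecting at the centre gives $(1;1,\dots,1)$. Reflecting at the leaves again gives the central simple root.

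For $N=(x_k,y_l)\in R$, set
$$K_k=\ker x_k,\qquad L_l=\operatorname{im}y_l.$$
Each $K_k$ is a nonzero subspace of $V$ and each $L_l$ is a proper subspace. Conversely, every such collection of subspaces arises from a point of $R$.

#### 3.1.2.

Choose linearly independent vectors $v_1,\dots,v_a\in V$, and put
$$W_0'=\langle v_1,\dots,v_a\rangle,\qquad W_0=\langle v_2-v_1,\dots,v_a-v_1\rangle.$$
The annihilator of $W_0$ has dimension $b$. Choose a basis $\varphi_1,\dots,\varphi_b$ of it with $\varphi_l(v_1)=1$. Then
$$\varphi_l(v_k)=1\quad\text{for all }k,l.\tag{2}$$
Let $M\in R$ be a representation with $K_k=\mathbb Cv_k$ and $L_l=\ker\varphi_l$.

**Lemma 3.1.** *The representation $M$ is indecomposable, and its orbit has codimension $(a-1)(b-1)$ in $R$.*

*Proof.* The maps $x_k$ are surjective and the maps $y_l$ are injective. An endomorphism of $M$ is therefore the same as an endomorphism $f$ of $V$ preserving every $K_k$ and every $L_l$.

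Write $fv_k=s_kv_k$ and $\varphi_lf=t_l\varphi_l$. By (2), all the $s_k$ and $t_l$ equal a single scalar $s$. Hence $f-s$ vanishes on $W_0'$ and has image in $W_0$. Conversely, every map with these two properties preserves the given subspaces. So
$$\mathrm{End}(M)=\mathbb C\oplus\mathrm{Hom}(V/W_0',W_0).$$
The second summand is an ideal of square zero, so this algebra is local. The codimension follows from (1). ∎

Thus $M$ is the real root representation, and $X=X_{a,b}$ is the closure of its orbit.

**Remark 3.2.** Reflect at all the leaves. The dimension vector becomes $(n;1,\dots,1)$, and a representation becomes a pair of maps
$$\mathbb C^a\xrightarrow{v}V\xrightarrow{\varphi}\mathbb C^b.$$
The pairs with $v$ injective, $\varphi$ surjective and $\varphi v$ of rank one form an orbit for the equioriented quiver $A_3$. Those for which all entries of $\varphi v$ are nonzero form a dense subset of this orbit. They are indecomposable as representations of the star, by the argument of Lemma 3.1.

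The reflected real root orbit closure is therefore an orbit closure of type $A_3$. It is normal and Cohen–Macaulay for all $a$ and $b$ by [ADK].

### 3.2. A birational model

#### 3.2.1.

Let $\mathrm{Fl}$ be the variety of flags $W\subset W'\subset V$ with $\dim W=a-1$ and $\dim W'=a$. It has dimension $ab-1$. Define the reduced closed subvariety
$$Z=Z_{a,b}=\{(N,W,W')\in R\times\mathrm{Fl}:\ W'\cap K_k\ne0,\ \ W+L_l\ne V\ \text{ for all }k,l\}.\tag{3}$$
Let $\pi:Z\to R$ be the projection. It is projective.

**Proposition 3.3.** *The variety $Z$ is irreducible with rational singularities, and $\pi(Z)=X$.*

*Proof.* The map $Z\to\mathrm{Fl}$ is a homogeneous fibre bundle. Its fibre over $(W,W')$ is
$$\prod_{k=1}^aA_k\times\prod_{l=1}^bB_l,\tag{4}$$
where
$$A_k=\{x_k:\ x_k|_{W'}\text{ is not injective}\},\qquad B_l=\{y_l:\ T_l\to V/W\text{ is not surjective}\}.$$
Each factor is the product of a determinantal variety and an affine space. By §2.2.1, $Z$ is irreducible with rational singularities.

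The codimensions of $A_k$ and $B_l$ are $b-1$ and $a-1$ respectively. Hence
$$\dim R-\dim Z=a(b-1)+b(a-1)-(ab-1)=(a-1)(b-1).$$
The image $\pi(Z)$ is closed, irreducible and invariant. It contains $M$, because $(M,W_0,W_0')\in Z$. Comparing dimensions with Lemma 3.1 gives $\pi(Z)=X$. ∎

#### 3.2.2.

**Proposition 3.4.** *There is an open subset $X^\circ\subset X$ over which $\pi$ is an isomorphism, and such that $Z\setminus\pi^{-1}(X^\circ)$ has codimension at least $2$ in $Z$. Consequently:*

1. *$\pi:Z\to X$ is birational;*
2. *$X$ is regular in codimension one;*
3. *the locus of positive-dimensional fibres has codimension at least $3$ in $X$.*

*Proof.* Consider the following open conditions on $N\in R$:

- **(K)** the $K_k$ are linearly independent lines;
- **(L)** the $L_l$ are hyperplanes with linearly independent equations.

In (3), condition (K) forces $W'=\sum K_k$, and condition (L) forces $W=\bigcap L_l$. Let $X^\circ$ be the open subset of $X$ where at least one of the following holds:

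- both (K) and (L) hold;
- (K) holds, and some $L_l$ is a hyperplane not containing $\sum K_k$;
- (L) holds, and some $K_k$ is a line not contained in $\bigcap L_l$.

In the second case $W=W'\cap L_l$, and in the third $W'=W+K_k$. In every case the flag is unique and depends regularly on $N$. So $\pi$ is an isomorphism over $X^\circ$.

Now fix a flag $(W,W')$. A point of (4) that does not lie over $X^\circ$ belongs to one of three closed subsets:

- both (K) and (L) fail;
- for every $l$, the subspace $L_l$ is not a hyperplane or contains $W'$;
- for every $k$, the subspace $K_k$ is not a line or is contained in $W$.

A translate of $M$ with flag $(W,W')$ satisfies (K) and (L). By (2), none of its hyperplanes contains $W'$, and none of its lines lies in $W$. Each individual condition in the list is therefore a proper closed condition.

Each of the three subsets imposes at least two such conditions on disjoint sets of factors of (4). It thus has codimension at least $2$.

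Statement (1) follows. The complement of $X^\circ$ has codimension at least $2$, and $X^\circ$ is normal, which gives (2). Finally, the locus in (3) lies outside $X^\circ$, and its dimension is strictly smaller than that of its preimage. ∎

## 4. Schubert problems as fibres

From now on, fibres and intersections of Schubert varieties carry the reduced structure.

### 4.1. Reduction to a Grassmannian of planes

**Lemma 4.1.** *Let $c\ge1$, $a\ge3$ and $b\ge c+1$. Let $V_0$ be a vector space of dimension $c+2$, with nonzero subspaces $K_1,K_2$ and proper subspaces $P_1,\dots,P_c$. There is a point $N\in R$ such that*
$$\pi^{-1}(N)\cong\{\Pi\in\mathrm{Gr}(2,V_0):\ \Pi\cap K_1\ne0,\ \ \Pi\cap K_2\ne0,\ \ \Pi+P_l\ne V_0\text{ for all }l\}.\tag{5}$$

*Proof.* Write
$$V=V_1\oplus\mathbb Ce\oplus V_0\oplus V_2,\qquad \dim V_1=a-3,\quad\dim V_2=b-c-1.$$
Keep $K_1,K_2\subset V_0$. Put $K_3=\mathbb Ce$, and let $K_4,\dots,K_a$ be lines spanning $V_1$. Put
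$$L_l=V_1\oplus\mathbb Ce\oplus P_l\oplus V_2\quad(l\le c),\qquad L_{c+1}=V_1\oplus V_0\oplus V_2.$$
If $V_2\ne0$, let $L_{c+2},\dots,L_b$ be hyperplanes with intersection $V_1\oplus\mathbb Ce\oplus V_0$. Choose $N$ with these kernels and images.

The conditions in (3) with $l>c$ say that $W\subset V_1\oplus V_0$. Those with $k\ge3$ say that $W'\supset V_1\oplus\mathbb Ce$. Together, they say that
$$W=V_1\oplus\Pi,\qquad W'=W\oplus\mathbb Ce$$
for a plane $\Pi\subset V_0$. The remaining conditions become those in (5). ∎

If the right-hand side of (5) is nonempty, then $N\in X$ by Proposition 3.3.

### 4.2. Explicit equations

#### 4.2.1.

Suppose that $V_0=K_1\oplus K_2$ with $\dim K_1=\dim K_2=r$, so that $c=2r-2$. The planes meeting both summands are the planes $\langle u,u'\rangle$ with $u\in K_1$ and $u'\in K_2$ nonzero. They form a closed subvariety $\mathbb P(K_1)\times\mathbb P(K_2)$ of the Grassmannian.

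The condition $\Pi+P\ne V_0$ says that some nonzero element of $P^\perp\subset K_1^*\oplus K_2^*$ vanishes on $\Pi$. We use two choices of $P$.

If $P^\perp$ is spanned by $(\alpha,\alpha')$, the condition is the pair of linear equations
$$\alpha(u)=0,\qquad\alpha'(u')=0.\tag{6}$$

If $P^\perp$ has basis $(\alpha,\alpha'),(\beta,\beta')$, the condition is
$$\alpha(u)\beta'(u')-\beta(u)\alpha'(u')=0.\tag{7}$$
Every nonzero bilinear form of rank at most two has the shape (7). The two covectors are then independent, since otherwise the form would vanish.

We may therefore impose any $2r-2$ conditions of the types (6) and (7). By repeating a condition, we may also impose fewer.

#### 4.2.2.

**Example 4.2 (two points).** Take $r=2$ and the equations
$$u_1u_2'-u_2u_1'=0,\qquad u_1u_2'+u_2u_1'=0.$$
Their solutions in $\mathbb P^1\times\mathbb P^1$ are $([1:0],[1:0])$ and $([0:1],[0:1])$. This is an instance of the four lines problem. Hence, for $a,b\ge3$, some fibre of $\pi$ consists of exactly two points.

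**Example 4.3 (a curve of genus one).** Take $r=3$ and a general net of bilinear forms on $K_1\times K_2$. Its base locus in $\mathbb P^2\times\mathbb P^2$ is a smooth connected curve, of genus one by adjunction.

The singular members of the net form a smooth plane cubic, which spans the net. So the net has a basis of three forms of rank at most two. Here $c=4$. Hence, for $a\ge3$ and $b\ge5$, some fibre of $\pi$ is a smooth curve of genus one.

### 4.3. Universality

The budget of $2r-2$ conditions equals the dimension of $\mathbb P(K_1)\times\mathbb P(K_2)$. However, a single condition of type (6) removes two dimensions. Adding coordinates and then removing them in this way leaves conditions to spare.

**Proposition 4.4.** *Let $Y$ be a nonempty reduced projective scheme. There is an integer $b_0$ such that, for all $a\ge3$ and $b\ge b_0$, some fibre of $Z_{a,b}\to X_{a,b}$ is isomorphic to $Y$.*

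*Proof.* Embed $Y$ in a projective space and define it by forms of a common degree. Under the Veronese embedding of that degree, $Y$ becomes the intersection of the Veronese variety with a linear subspace $\mathbb P^m$.

The Veronese variety is defined by binomial quadrics. Restricting them to $\mathbb P^m$ and discarding those that vanish identically, we define $Y\subset\mathbb P^m$ by $s$ equations
$$\alpha_j\beta_j'-\beta_j\alpha_j'=0,\qquad 1\le j\le s,$$
in which all the factors are linear forms.

Choose an integer $t\ge1$ with $t\ge s+\binom{m+1}{2}$. Let $K_1$ and $K_2$ be copies of $\mathbb C^{m+1+t}$, with coordinates indexed by $0,\dots,m+t$. Impose
$$\begin{aligned}
u_i=u_i'&=0&&(m<i\le m+t),\\
u_iu_j'-u_ju_i'&=0&&(0\le i<j\le m),\\
\alpha_j(u)\beta_j'(u')-\beta_j(u)\alpha_j'(u')&=0&&(1\le j\le s).
\end{aligned}$$
The first line consists of $t$ conditions of type (6), and it cuts out $\mathbb P^m\times\mathbb P^m$. The other two lines consist of conditions of type (7). The second cuts out the diagonal, and the third cuts out $Y$ inside the diagonal.

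The total number of conditions is
$$t+\binom{m+1}{2}+s\le2t\le2(m+t)=c.$$
Lemma 4.1 now applies with $b_0=c+1$. ∎

## 5. Singularities of the orbit closure

### 5.1. The main theorem

**Theorem 5.1.** *Let $a,b\ge2$.*

1. *If $\min(a,b)=2$, then $X_{a,b}$ is normal and Cohen–Macaulay.*
2. *If $\min(a,b)\ge3$, then $X_{a,b}$ is neither unibranch nor Cohen–Macaulay. In particular, it is not normal.*
3. *If $a\ge3$ and $b\ge5$, then the normalization of $X_{a,b}$ is not Cohen–Macaulay and does not have rational singularities.*
4. *The morphism $Z_{a,b}\to X_{a,b}$ is projective and birational, and $Z_{a,b}$ has rational singularities. Every nonempty reduced projective scheme $Y$ is a reduced fibre of it for all $a\ge3$ and all sufficiently large $b$. At the corresponding point, $X_{a,b}$ has one branch for each connected component of $Y$.*

### 5.2. Proof of Theorem 5.1: Step one

We first prove (2)–(4). Part (4) combines Propositions 3.3, 3.4 and 4.4 with §2.2.2.

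Let $a,b\ge3$. By Example 4.2, there is a point $N\in X$ with two branches, so $X$ is not normal at $N$. By Proposition 3.4, $X$ is regular in codimension one. Serre's criterion shows that the local ring at $N$ fails the condition $S_2$, so it is not Cohen–Macaulay. This proves (2).

Now let $a\ge3$ and $b\ge5$. By Example 4.3, some fibre is a smooth connected curve $Y$ with $H^1(Y,\mathcal O_Y)\ne0$. Proposition 3.4(3) supplies the codimension hypothesis of Lemma 2.1, and that lemma gives (3).

### 5.3. Proof of Theorem 5.1: Step two

It remains to prove (1). Transposition identifies $X_{a,b}$ with $X_{b,a}$, so we may assume $a=2$. Then $n=b+1$, the subspace $W$ is a line, and $X$ has codimension $b-1$.

We construct a free resolution of $\mathbb C[X]$ of length $b-1$, using the geometric technique of Kempf, Lascoux and Weyman [W, Chapter 5].

#### 5.3.1.

Let $\mathcal O(-1)\subset V\otimes\mathcal O$ be the tautological line bundle on $R\times\mathbb P(V)$. Consider the map
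$$\phi:(V\otimes\mathcal O)\oplus\mathcal O(-1)\longrightarrow(U_1\oplus U_2)\otimes\mathcal O,\qquad(v,w)\longmapsto\big(x_1(v+w),\,x_2v\big).$$
Its source has rank $n+1$ and its target has rank $2n-2$. Let $D$ be the zero scheme of its maximal minors.

**Lemma 5.2.** *The scheme $D$ is reduced and irreducible of codimension $n-2$. A point $(N,W)$ lies in $D$ if and only if some plane $W'\supset W$ meets both $K_1$ and $K_2$ nontrivially.*

*Proof.* Suppose that $0\ne k_i\in K_i\cap W'$ for $i=1,2$. Since $W'/W$ is a line, we have $sk_1-tk_2\in W$ for some $(s,t)\ne(0,0)$. Then $(tk_2,\,sk_1-tk_2)$ is a nonzero element of $\ker\phi$.

Conversely, let $0\ne(v,w)\in\ker\phi$, so that $v+w\in K_1$ and $v\in K_2$. If both vectors are nonzero, any plane containing $W$ and $v$ meets both kernels. Otherwise $W$ lies in one of the kernels, and we take a plane containing $W$ and a nonzero vector of the other. This proves the description of $D$.

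For fixed $W$, the planes $W'\supset W$ form a projective space of dimension $n-2$. For each of them, $A_1\times A_2$ is irreducible of codimension $2(n-2)$. It follows that $D$ is irreducible of codimension at least $n-2$. This is the largest possible codimension for the maximal minors of $\phi$, so equality holds and $D$ is Cohen–Macaulay [EN].

For reducedness, it now suffices to find one smooth point. Take $K_1=\mathbb Ck_1$ and $K_2=\mathbb Ck_2$ distinct, and put $W=\mathbb C(k_1-k_2)$. Then $\ker\phi$ is the line spanned by $(k_2,k_1-k_2)$.

A first-order variation $(\dot x_1,\dot x_2)$ sends this vector to $(\dot x_1k_1,\dot x_2k_2)$, which can be any element of $U_1\oplus U_2$. Thus $\phi$ is transverse at this point to the locus of matrices with one-dimensional kernel, and $D$ is smooth there. ∎

#### 5.3.2.

For each $l$, the determinant of $T_l\to V/W$ is a section of $\mathcal O(1)$. Let $D'\subset D$ be the common zero scheme of these $b$ sections.

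The scheme $D'$ is a homogeneous fibre bundle over $\mathbb P(V)$. For fixed $W$, the equations of $D$ involve only $x_1$ and $x_2$, while the $l$-th section is a generic determinant in the entries of $y_l$. Hence the sections form a regular sequence on $D$, and $D'$ is reduced. By Lemma 5.2, $D'$ is the image of $Z$. Its image under the projection $p:R\times\mathbb P(V)\to R$ is therefore $X$.

Let $\mathcal E$ be the source of $\phi$. The Eagon–Northcott complex [EN] resolves $\mathcal O_D$. Its term in degree zero is $\mathcal O$, and its term in degree $i+1$ is
$$\textstyle\bigwedge^{n+1+i}(U_1\oplus U_2)^*\otimes\operatorname{Sym}^i\mathcal E\otimes\det\mathcal E,\qquad0\le i\le n-3.$$
This is a sum of line bundles $\mathcal O(-s)$ with $1\le s\le i+1$.

Tensor this complex with the Koszul complex of the $b$ determinants. We obtain a resolution $\mathcal K_\bullet$ of $\mathcal O_{D'}$ of length $n-2+b$. It has $\mathcal K_0=\mathcal O$, and for $m\ge1$ the term $\mathcal K_m$ is a sum of line bundles $\mathcal O(-s)$ with $1\le s\le m$.

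#### 5.3.3.

By the cohomology of line bundles on $\mathbb P^{n-1}$, the only direct images $R^ip_*\mathcal K_m$ that can be nonzero are $p_*\mathcal K_0=\mathcal O_R$ and the free modules
$$F_j=R^{n-1}p_*\mathcal K_{n-1+j},\qquad1\le j\le b-1.$$
The hypercohomology spectral sequence converges to $Rp_*\mathcal O_{D'}$, which has no cohomology in negative degrees. It therefore gives an exact sequence
$$0\to F_{b-1}\to\dots\to F_1\to\mathcal O_R\to p_*\mathcal O_{D'}\to0.$$

Since $D'$ is reduced with image $X$, the kernel of $\mathcal O_R\to p_*\mathcal O_{D'}$ is the ideal of $X$. So $\mathbb C[X]$ has projective dimension at most $b-1=\operatorname{codim}X$, and $X$ is Cohen–Macaulay. By Proposition 3.4(2) and Serre's criterion, it is normal. This completes the proof of Theorem 5.1. ∎

### 5.4. Application: local intersection cohomology

For Dynkin quivers, Lusztig [Lu] showed that the local intersection cohomology of every orbit closure vanishes in odd degrees. This also fails for real roots in general. We normalize $\mathrm{IC}_X$ so that it restricts to the constant sheaf $\mathbb Q$ in degree zero on the smooth locus.

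**Theorem 5.3.** *For every $N\in X_{a,b}$,*
$$\mathcal H^1(\mathrm{IC}_{X_{a,b}})_N\cong H^1(\pi^{-1}(N),\mathbb Q).$$
*In particular, the first cohomology of every smooth projective curve occurs as a stalk of the intersection cohomology of a real root orbit closure.*

*Proof.* Let $\widetilde Z$ parametrize the points of $Z$ together with $(a-1)$-dimensional subspaces $U_k'\subset U_k$ and $T_l'\subset T_l$ such that
$$x_k(W')\subset U_k',\qquad y_l(T_l')\subset W.$$
It is a vector bundle over a product of flag varieties, hence smooth and irreducible.

The fibres of $\widetilde Z\to Z$ are nonempty products of Grassmannians, and they are points over the orbit of $M$. Thus $\tilde\pi:\widetilde Z\to X$ is a resolution. The Leray spectral sequence gives
$$H^1(\tilde\pi^{-1}(N),\mathbb Q)=H^1(\pi^{-1}(N),\mathbb Q).$$

By the decomposition theorem [BBD], $R\tilde\pi_*\mathbb Q$ is the direct sum of $\mathrm{IC}_X$ and of complexes $\mathrm{IC}_B(\mathcal L)[-c-i]$. Here $B\subset X$ is irreducible of codimension $c\ge1$, and $\mathrm{IC}_B(\mathcal L)$ also begins in degree zero.

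The general fibre over $B$ has dimension at most $c-1$. Hence $c+i\le2c-2$. By Verdier duality, the set of integers $i$ occurring for a given $B$ is symmetric about zero. So $i\ge2-c$, that is, $c+i\ge2$.

The summands with proper support therefore contribute nothing in degree one, and $R^1\tilde\pi_*\mathbb Q=\mathcal H^1(\mathrm{IC}_X)$. Taking stalks proves the formula. The last assertion follows from Proposition 4.4. ∎

## References

[ADK] S. Abeasis, A. Del Fra, H. Kraft, *The geometry of representations of $A_m$*, Math. Ann. 256 (1981).

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[Bo] G. Bobiński, *Normality of maximal orbit closures for Euclidean quivers*, Canad. J. Math. 64 (2012).

[BZ1] G. Bobiński, G. Zwara, *Normality of orbit closures for Dynkin quivers of type $\mathbb A_n$*, Manuscripta Math. 105 (2001).

[BZ2] G. Bobiński, G. Zwara, *Schubert varieties and representations of Dynkin quivers*, Colloq. Math. 94 (2002).

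[Ch] C. Chindris, *On orbit closures for infinite type quivers*, preprint (2007).

[EN] J. A. Eagon, D. G. Northcott, *Ideals defined by matrices and a certain complex associated with them*, Proc. Roy. Soc. London Ser. A 269 (1962).

[GR] H. Grauert, O. Riemenschneider, *Verschwindungssätze für analytische Kohomologiegruppen auf komplexen Räumen*, Invent. Math. 11 (1970).

[Ka] V. G. Kac, *Infinite root systems, representations of graphs and invariant theory*, Invent. Math. 56 (1980).

[Ke] G. Kempf, *On the collapsing of homogeneous bundles*, Invent. Math. 37 (1976).

[Ko] S. Kovács, *Irrational centers*, Pure Appl. Math. Q. 7 (2011).

[Lu] G. Lusztig, *Canonical bases arising from quantized enveloping algebras*, J. Amer. Math. Soc. 3 (1990).

[Mu] D. Mumford, *Varieties defined by quadratic equations*, in *Questions on Algebraic Varieties*, C.I.M.E. (1970).

[R1] M. Reineke, *Quivers, desingularizations and canonical bases*, in *Studies in Memory of Issai Schur*, Progr. Math. 210 (2003).

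[R2] M. Reineke, *Every projective variety is a quiver Grassmannian*, Algebr. Represent. Theory 16 (2013).

[Ri] C. M. Ringel, *Reflection functors for hereditary algebras*, J. London Math. Soc. 21 (1980).

[V] R. Vakil, *Murphy's law in algebraic geometry: badly-behaved deformation spaces*, Invent. Math. 164 (2006).

[W] J. Weyman, *Cohomology of Vector Bundles and Syzygies*, Cambridge University Press (2003).

[Z1] G. Zwara, *An orbit closure for a representation of the Kronecker quiver with bad singularities*, Colloq. Math. 97 (2003).

[Z2] G. Zwara, *Singularities of orbit closures in module varieties*, in *Representations of Algebras and Related Topics*, EMS (2011).
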